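# A Global Polygon Representation and Time Evolution in (2+1)-Dimensional Anti-de Sitter Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that, for negative cosmological constant, a single polygon represents every globally hyperbolic vacuum universe of genus $g\ge2$. Any prescribed triangulation of the surface is realized in every such universe as a spacelike Cauchy surface with totally geodesic faces. The realization is singled out by a linear gauge condition which has exactly one solution for each holonomy. It identifies the whole space of homotopy invariants with a symplectic submanifold of the polygon phase space. For the $4g$-gon we obtain the polygon variables from the holonomy by solving one quartic equation, define a global internal time, and carry out the Hamilton-Jacobi transformation. The sign of the cosmological constant is essential: for $\Lambda=0$ no finite set of marked triangulations suffices, and for $\Lambda>0$ no bound on the number of vertices is possible.

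## 1. Introduction

A closed vacuum universe in $2+1$ dimensions has two finite-dimensional descriptions. One uses the holonomy of its fundamental group, whose invariants are constants of the motion [1]. The other cuts a slice of the universe into a polygon, whose sides change with time. For $\Lambda=0$, Waelbroeck and Zertuche [2] expressed the holonomy in terms of the polygon, compared the symplectic structures, and interpreted the invariants as Hamilton-Jacobi variables. They left the case $\Lambda\neq0$ open.

Much has been learned about each description. The spacetimes are classified by Mess' theory and its extensions [3,4,5]. The Poisson structure of the holonomies is known for all $\Lambda$, and its gauge fixing has been studied [6]. Edge lengths and dihedral angles are known to be conjugate variables, with constraints that displace the vertices. This was found first for flat spacetimes [7] and later with a cosmological constant [8].

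These results do not say which spacetimes a given polygon describes. A holonomy and a choice of vertex always determine the corners of a polygon, but the figure may be folded or fail to be spacelike. In 't Hooft's flat model, Kádár and Loll constructed a sector of the phase space and conjectured that it is complete [9]. Convex polyhedral slices were constructed by Barbot, Béguin and Zeghib [10], by Fillastre and Prosanov [11] and, for $\Lambda<0$, by Prosanov [12]. In those constructions the combinatorics is an output which varies with the spacetime. For $\Lambda<0$ the convex slices may also be bent along laminations, and then are not finite polyhedra. Mazzoli and Viaggi [13] realize any prescribed maximal lamination by a pleated surface, whose vertices are at infinity.

In this article we will prescribe a finite triangulation and prove that, for $\Lambda<0$, it is realized in every spacetime. This gives a global equivalence between polygons and homotopy invariants, with explicit maps in both directions. We will also prove that the statement is false for $\Lambda=0$ and for $\Lambda>0$. To our knowledge these results are new.

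The method goes back to Tutte's theorem that a planar network of springs in equilibrium is embedded [14]. That theorem was extended to negatively curved surfaces by Colin de Verdière and by Luo, Wu and Zhu [15]. We borrow the planarity and sign-counting arguments from its proofs [14,16]. Two ingredients are added. The equilibrium is found as a Perron-Frobenius eigenvector of the holonomy. The sign argument is then applied to all timelike and null planes, which forces the faces to be spacelike.

Sections 2 and 3 review the two descriptions. The polygon is constructed from the holonomy in Sec. 4. We treat the constraints in Sec. 5, and time and the Hamilton-Jacobi transformation in Sec. 6. The examples of Sec. 7 include the counterexamples for $\Lambda\ge0$.

## 2. SO(2,2) Homotopy Invariants

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, without particles, and let $\Gamma=\pi_1(\Sigma)$. We identify the universal cover of $\Sigma$ with a hyperbolic disc, with boundary circle $\partial\Gamma$. A *spacetime* is a maximal globally hyperbolic solution whose Cauchy surface is marked by $\Sigma$. Until Sec. 7.2 we set $\Lambda=-1$.

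Let $\mathbb R^{2,2}$ have an orthonormal basis $\epsilon_0,\dots,\epsilon_3$ of signature $(-,+,+,-)$. Anti-de Sitter space is the quadric $\langle x,x\rangle=-1$, and $G=SO_0(2,2)$. We use the following results of Mess [3,4].

**(a)** A spacetime is determined by the conjugacy class of its holonomy $\rho:\Gamma\to G$. Under the local isomorphism of $G$ with $SL(2,\mathbb R)^2$, $\rho$ is a pair of Fuchsian representations. These classes form a manifold $\mathcal R$, the product of two Teichmüller spaces.

**(b)** There is a continuous equivariant map $\xi$ from $\partial\Gamma$ to the null rays, with $\langle\xi(a),\xi(b)\rangle<0$ for $a\ne b$. The spacetime is $\Omega/\rho(\Gamma)$, where

$$\Omega=\{x:\ \langle x,x\rangle=-1,\ \ \langle x,\xi(a)\rangle<0\ \text{ for all } a\}. \tag{2.1}$$

The map $\xi$ is fixed up to the overall sign $-1\in G$.

**(c)** If $\gamma_k\to a\in\partial\Gamma$ and $y\in\Omega$, then the ray through $\rho(\gamma_k)y$ converges to $\xi(a)$.

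To see (c), pass to a subsequence with $\gamma_k^{-1}\to b$. After rescaling, both $SL(2,\mathbb R)$ factors tend to matrices of rank one. So $\rho(\gamma_k)$ tends to an operator with image $\mathbb R\xi(a)$ and kernel $\xi(b)^\perp$.

Three distinct rays $\xi(a)$ have a Gram matrix with zero trace and negative determinant. They therefore span a subspace of signature $(2,1)$, whose normal is timelike. Hence:

**(d)** If $p\ne0$ and $\langle p,p\rangle\ge0$, then $\langle p,\xi(a)\rangle$ vanishes for at most two values of $a$.

Let $C$ be the convex cone generated by the rays $\xi(a)$. It is closed and invariant, and contains no line. Write $C^\circ$ for its relative interior. By (b), two nonzero vectors of $C$ have negative product unless both lie on the same ray $\xi(a)$. In particular, vectors of $C^\circ$ are timelike and lie over $\Omega$. Every nonzero invariant closed convex subcone of $C$ contains a timelike vector, so by (c) it is $C$ itself.

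We identify the Lie algebra of $G$ with $\wedge^2\mathbb R^{2,2}$, acting by $(a\wedge b)y=\langle b,y\rangle a-\langle a,y\rangle b$. The invariant form of the Chern-Simons action is $B$, defined by

$$X\wedge Y=B(X,Y)\,\epsilon_0\wedge\epsilon_1\wedge\epsilon_3\wedge\epsilon_2 . \tag{2.2}$$

A tangent vector to $\mathcal R$ is the class of a closed one-form $a$ with values in the flat adjoint bundle. Up to the gravitational constant, the symplectic form is [1,17]

$$\omega_{CS}(a,a')=\int_\Sigma B(a\wedge a'). \tag{2.3}$$

The homotopy invariants are the traces of the holonomies and of their two $SL(2,\mathbb R)$ factors.

## 3. The Polygon Representation

Fix a triangulation $\mathcal T$ of $\Sigma$ whose lift $\widetilde{\mathcal T}$ to the disc is a simplicial complex. If it has $V$ vertices, it has $3V+6g-6$ edges. The main example is the standard $4g$-gon of [2], cut into triangles by diagonals, for which $V=1$.

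The phase space $\mathcal P$ has one length $\ell_e$ and one hyperbolic dihedral angle $\theta_e\in\mathbb R$ for each edge. The lengths obey the strict triangle inequalities on each face, and

$$\omega=\sum_e d\ell_e\wedge d\theta_e . \tag{3.1}$$

For $\Lambda=0$, these are the Lorentz-invariant combinations of the edge vectors and matrices of the polygon representation [7].

Each face is a hyperbolic triangle, with corner angles $\alpha$ determined by the lengths. We place it in a spacelike plane. To a corner of the face and an edge leaving that corner we attach a frame $(x,t,s,n)\in G$. Here $x$ is the vertex, $t$ is the outgoing unit tangent of the edge, $s$ points to its left within the plane of the face, and $n$ is the future normal. Set

$$P=\epsilon_0\wedge\epsilon_1,\qquad R=\epsilon_2\wedge\epsilon_1,\qquad K=\epsilon_3\wedge\epsilon_2,\qquad B(P,K)=1 . \tag{3.2}$$

Moving along an edge multiplies the frame on the right by $e^{\ell P}$, followed by a half turn. Turning through a corner multiplies it by $e^{\alpha R}$. Crossing an edge from right to left multiplies it by $e^{\theta K}$. The faces close up around a vertex $v$ if

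$$W_v\equiv e^{\theta_1K}e^{\alpha_1R}\cdots e^{\theta_kK}e^{\alpha_kR}=I , \tag{3.3}$$

the product being taken counterclockwise. These are three constraints, since $W_v\in SO(2,1)$. When they hold, the star of $v$, projected along a timelike direction, winds an integral number of times around $v$. Let $\mathcal S\subset\mathcal P$ be the set where (3.3) holds and all the winding numbers equal one. We call its points *slices*.

Developing a slice gives a representation $\rho$ and vertex positions $x_v$, with $x_{\gamma v}=\rho(\gamma)x_v$. The developed surface is locally a graph made of finitely many spacelike pieces. Thicken it along an equivariant timelike vector field and take the quotient. This gives an anti-de Sitter metric on $\Sigma\times(-\varepsilon,\varepsilon)$ in which causal curves cross the surface only from past to future.

The surface is thus compact and acausal. Its domain of dependence is open and globally hyperbolic [18, Ch. 14]. By (a) and (b), the slice is therefore an embedded Cauchy surface of $\Omega/\rho(\Gamma)$. We obtain a map

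$$\mathrm{Hol}:\mathcal S\to\mathcal R . \tag{3.4}$$

Small changes of $\rho$ and of the $x_v$ again give a slice, and the passage between $(\ell,\theta)$ and $(\rho,x)$ is analytic in both directions. So Hol is a submersion, and its fibre over $\rho$ is an open subset of $\Omega^V$. What remains is to decide whether this subset can be empty.

## 4. Polygon Variables from the SO(2,2) Homotopies

Choose a weight $w_e>0$ for each edge, for instance $w_e=1$. Let $\mathcal E\cong(\mathbb R^{2,2})^V$ be the space of $\rho$-equivariant maps $y$ from the vertices of $\widetilde{\mathcal T}$ to $\mathbb R^{2,2}$. Define

$$(Ly)_v=\sum_{u\sim v}w_{uv}\,y_u , \tag{4.1}$$

where $u$ runs over the neighbours of $v$. This operator is self-adjoint for the indefinite product $(y,z)=\sum_v\langle y_v,z_v\rangle$, the sum being over one lift of each vertex.

We call a slice *balanced* if there are $\Gamma$-invariant numbers $r_v>0$ such that $y_v=r_vx_v$ is an eigenvector of $L$. For $V=1$ this condition reads

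$$\sum w_e\sinh\ell_e\ t_e=0, \tag{4.2}$$

summed over the edge ends at the vertex. It is a discrete analogue of maximal slicing.

**Theorem 1.** *For every triangulation $\mathcal T$, every choice of positive weights and every $\rho\in\mathcal R$, there is exactly one balanced slice with holonomy $\rho$. Its lengths and angles are real-analytic functions of $\rho$ and $w$.*

The proof occupies Secs. 4.1–4.3.

### 4.1 The Eigenvector

Let $\mathcal K\subset\mathcal E$ be the cone of maps with values in $C$. It is closed and contains no line, and $L$ maps $\mathcal K\setminus\{0\}$ into itself. Brouwer's theorem, applied to a compact cross-section of $\mathcal K$, gives

$$Ly=\lambda y,\qquad y\in\mathcal K\setminus\{0\},\qquad\lambda>0 . \tag{4.3}$$

Every solution of (4.3) takes its values in $C^\circ$. Indeed, if $u$ is joined to $v$ by a path of $k$ edges, then $L^ky=\lambda^ky$ shows that $y_v-c\,y_u\in C$ for some $c>0$. So the smallest face of $C$ containing $y_v$ contains every $y_u$. The $y_u$ generate a nonzero invariant closed subcone, which must be $C$. That face is therefore $C$, and $y_v\in C^\circ$.

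We set $x_v=y_v/\sqrt{-\langle y_v,y_v\rangle}$. These are points of $\Omega$.

### 4.2 The Eigenvector Is a Slice

Let $p\neq0$ satisfy $\langle p,p\rangle\ge0$, so that $p^\perp$ is a timelike or null plane. Suppose that this plane contains one of the $x_v$. Divide the vertices of $\widetilde{\mathcal T}$ into sets $U_+,U_0,U_-$ according to the sign of $\langle p,y_u\rangle$.

**Step 1.** *The subgraphs spanned by $U_+$ and $U_-$ are infinite and connected.*

Fix $o\in C^\circ$ and put

$$h(u)=-\langle o,y_u\rangle>0,\qquad f(u)=\frac{\langle p,y_u\rangle}{h(u)} . \tag{4.4}$$

By (4.3),

$$f(v)=\sum_{u\sim v}\frac{w_{uv}h(u)}{\lambda h(v)}\,f(u). \tag{4.5}$$

The coefficients are positive and add up to one. By (c), $f$ extends continuously to $\partial\Gamma$, with boundary values $-\langle p,\xi\rangle/\langle o,\xi\rangle$.

The function $\langle p,\cdot\rangle$ vanishes at a point of $C^\circ$, and by (d) it does not vanish on all of $C$. Hence the boundary values take both signs. By (d) again, they are positive on exactly one open arc and negative on exactly one. In particular $U_+$ and $U_-$ are infinite.

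Consider a component of $U_+$, and the maximum of $f$ on its closure in the closed disc. If the maximum were attained at a vertex, (4.5) would propagate it to all neighbours and make $f$ constant. So it is attained on $\partial\Gamma$, and every component accumulates at a point of the positive arc.

Any two such points lie in the interior of a closed subarc of the positive arc. The Euclidean size of the triangles tends to zero near $\partial\Gamma$. Therefore all triangles meeting a thin enough collar of this subarc have their vertices in $U_+$. These triangles join the two components. So $U_+$ is connected, and the same argument applies to $U_-$.

**Step 2.** *No triangle has all three vertices in $U_0$.*

The graph of $\widetilde{\mathcal T}$ remains connected when any two vertices are removed. Indeed, a path through a removed vertex can be rerouted around its link, which is a cycle with at most one vertex missing.

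Suppose that a triangle has its vertices in $U_0$. By Menger's theorem, there are three disjoint paths from these three vertices to $U_+$. Stop each path just before it first leaves $U_0$. Each shortened path ends at a vertex which has a neighbour outside $U_0$. By (4.5), that vertex has neighbours in both $U_+$ and $U_-$.

Add a new vertex inside the triangle and join it to the three corners. Each of the three shortened paths is now adjacent to the new vertex, to $U_+$ and to $U_-$. By Step 1, the three neighbours in $U_+$ lie in a finite connected subgraph of $U_+$, and likewise for $U_-$. Contracting these two subgraphs and the three paths gives a planar drawing of $K_{3,3}$, which is impossible.

**Step 3.** *Every face is a nondegenerate spacelike triangle.*

Step 2 holds for every admissible $p$. So every nonzero vector orthogonal to the three vertices $x_a,x_b,x_c$ of a face is timelike. These vectors lie in $x_a^\perp\cong\mathbb R^{2,1}$, so they form a line. The three vertices are therefore independent and span a subspace of signature $(2,1)$. Their mutual products are negative, so they lie on the same sheet of its hyperboloid.

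**Step 4.** *The faces around each vertex wind once, without folding.*

Choose a timelike $n\in x_v^\perp$. Let $z_1,\dots,z_k$ be the orthogonal projections onto the Euclidean plane $\{x_v,n\}^\perp$ of the vectors $y_u$, $u\sim v$, in cyclic order. By Step 2, consecutive $z_j$ are linearly independent. By (4.3), a combination of the $z_j$ with strictly positive coefficients vanishes.

Take a generic $p$ in this plane. The cyclic sequence $\langle p,z_j\rangle$ changes sign at most twice. Otherwise four neighbours of $v$, in cyclic order, would have signs $+,-,+,-$. A path in $U_+$ joining the first to the third, closed up through $v$, would then separate the second from the fourth. This contradicts the connectedness of $U_-$.

Let $\beta_j\in(-\pi,\pi)\setminus\{0\}$ be the angle from $z_j$ to $z_{j+1}$. Among the lines through the origin, parametrized by $[0,\pi)$, those crossing the segment $z_jz_{j+1}$ have measure $|\beta_j|$. Since almost every line crosses at most two segments,

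$$\sum_j|\beta_j|\le2\pi . \tag{4.6}$$

The sum $\sum_j\beta_j$ is a multiple of $2\pi$. If it were zero, (4.6) would confine the $z_j$ to a closed half-plane. The vanishing positive combination would then put them all on a line, which is excluded. Hence $\sum_j\beta_j=\pm2\pi$, and by (4.6) all the $\beta_j$ have the same sign. This proves the claim.

By the argument of Sec. 3, the faces now form an embedded Cauchy surface of $\Omega/\rho(\Gamma)$. The embedding induces the marking on $\pi_1$, so it preserves the orientation. We have found a balanced slice.

### 4.3 Uniqueness

We show that $\lambda$ is a simple eigenvalue of $L$ and equals its spectral radius.

First consider the linear span of $\mathcal K$, in which $y$ is an interior point of $\mathcal K$. For $z$ in this span, $cy\pm z\in\mathcal K$ for large $c$. Applying $L^k$ gives $L^kz=O(\lambda^k)$, so no eigenvalue on the span exceeds $\lambda$ in modulus. If $Lz=\lambda z$ and $z\ne0$, then $y-\tau z$ lies on the relative boundary of $\mathcal K$ for some real $\tau$. By Sec. 4.1 it must vanish, so $z$ is proportional to $y$.

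If $C$ spans $\mathbb R^{2,2}$, this accounts for all of $\mathcal E$. Otherwise $C$ spans a copy of $\mathbb R^{2,1}$, and we must also consider maps $z$ with values in the invariant timelike line $C^\perp$. Write $|z_v|=\sqrt{-\langle z_v,z_v\rangle}$. The reverse triangle inequality in $\mathbb R^{2,1}$ gives

$$\lambda|y_v|>\sum_{u\sim v}w_{uv}|y_u| , \tag{4.7}$$

strictly because the neighbours are not all proportional. Let $z$ be a possibly complex eigenvector of this kind, with $|z_v|$ the modulus of its component. At a vertex where $|z_v|/|y_v|$ is largest, (4.7) shows that its eigenvalue has modulus less than $\lambda$.

Finally, there is no Jordan block. If $(L-\lambda)z=y$, self-adjointness would give $(y,y)=0$, whereas $(y,y)<0$.

Now let $y'$ be the eigenvector of any balanced slice with holonomy $\rho$. Its vertices lie in $\Omega$, so $(y,y')<0$ by (2.1). By self-adjointness it has the eigenvalue $\lambda$, and it is therefore proportional to $y$.

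The spectral radius is continuous in $(\rho,w)$, and a simple eigenvalue and its eigenline depend analytically on the matrix. This completes the proof of Theorem 1. ∎

### 4.4 Closed Formulas for the $4g$-gon

For $V=1$ the vertices are $\rho(\gamma)x$, $\gamma\in\Gamma$. The neighbours of $x$ correspond to a symmetric set $A\subset\Gamma$ of $12g-6$ elements, and $L$ is the $4\times4$ matrix

$$L=\sum_{\gamma\in A}w_\gamma\,\rho(\gamma),\qquad \chi(z)=\det(z-L). \tag{4.8}$$

The coefficients of the quartic $\chi$ are polynomials in the weights and in the traces of words of length at most four in $A$. By Sec. 4.3, $\lambda$ is its largest real root and $\chi'(\lambda)>0$. The projector onto the eigenline is

$$\Pi=\frac{\mathrm{adj}(\lambda-L)}{\chi'(\lambda)},\qquad \Pi z=-\langle x,z\rangle\,x . \tag{4.9}$$

It determines $x$, and it gives the edge lengths as

$$\cosh\ell_\gamma=-\langle x,\rho(\gamma)x\rangle=\mathrm{tr}\big(\rho(\gamma)\Pi\big). \tag{4.10}$$

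The adjugate is a cubic polynomial in $L$, so (4.10) involves only $\lambda$, the weights and homotopy invariants.

For a face with $c_i=\cosh\ell_i$, let

$$\Delta=1+2c_1c_2c_3-c_1^2-c_2^2-c_3^2 . \tag{4.11}$$

This is minus the Gram determinant of its vertices. It equals $\sinh^2\ell\,\sinh^2d$, where $d$ is the height over the side of length $\ell$. Consider an edge from $x$ to $x'$, with opposite vertices $x_l$ on its left and $x_r$ on its right. Expanding these four vectors in the frame $(x,t,s,n)$ gives

$$\sinh\theta=\frac{\sinh\ell\ \det(x,x',x_l,x_r)}{\sqrt{\Delta_l\Delta_r}} . \tag{4.12}$$

Equations (4.8)–(4.12) invert the holonomy map explicitly on all of $\mathcal R$.

## 5. Constraints and the Reduced Phase Space

The local formulas of Sec. 5.1 are familiar in lattice gravity [7,8]. We derive them in order to fix their precise relation to (2.3).

### 5.1 The Symplectic Structure

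Blow up each edge of $\mathcal T$ into a rectangle and each vertex into a disc, so that the faces become hexagons. The corners of this cell complex carry the frames of Sec. 3. Let $\Sigma^\circ$ be the complement of the discs.

Take a slice and any tangent vector $\delta$ to $\mathcal P$ at that point. On the sides of the cells, define a one-form $a$ with integrals $\delta\ell\,P$, $\delta\alpha\,R$ and $\delta\theta\,K$, the generators being expressed in the local frames. Triangles close for all admissible lengths, and $P$ commutes with $K$. So $a$ has zero integral around hexagons and rectangles, and it extends to a closed form on $\Sigma^\circ$. Its integral around the disc at $v$ is $\delta W_v$.

On a hexagon, the boundary values of $a$ lie in $\wedge^2(n^\perp)$, on which $B$ vanishes identically. Write $a=d\zeta$ there, with $\zeta=0$ at one corner. Then $\int B(a\wedge a')=\oint B(\zeta,a')=0$.

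On a rectangle with unit coordinates $(\sigma,\tau)$ we may take $a=\delta\ell\,P\,d\sigma+\delta\theta\,K\,d\tau$. Summing over the cells,

$$\int_{\Sigma^\circ}B(a\wedge a')=\sum_e(\delta\ell_e\,\delta'\theta_e-\delta\theta_e\,\delta'\ell_e)=\omega(\delta,\delta'). \tag{5.1}$$

Suppose that $\delta$ is tangent to $\mathcal S$. Then $a=d\zeta$ on the universal cover, where $\zeta=\delta k\,k^{-1}$ is the variation of the developed frames $k$. Thus $a$ extends over the discs and represents the variation of $\rho$. If $\delta'$ is also tangent to $\mathcal S$, the discs contribute nothing to (2.3), because $B$ vanishes on $\wedge^2(x_v^\perp)$. Hence

$$\omega|_{\mathcal S}=\mathrm{Hol}^*\omega_{CS}. \tag{5.2}$$

Next let $\delta_N$ displace each vertex by $N_v\in x_v^\perp$ at fixed $\rho$, and let $\delta'$ be arbitrary. Now $\zeta$ is a section of the adjoint bundle over $\Sigma$. On the boundary of the disc at $v$, it equals $x_v\wedge N_v$ modulo $\wedge^2(x_v^\perp)$, while $a'$ takes values in $\wedge^2(x_v^\perp)$. Stokes' theorem applied to (5.1) gives

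$$\omega(\delta_N,\delta')=\delta'H_N,\qquad H_N=-\sum_vB(\epsilon_0\wedge N_v,\ \log W_v), \tag{5.3}$$

with $N_v$ expressed in the frame where the product (3.3) begins. So $H_N$ is the Hamiltonian with lapse and shift $N$.

The constraints are independent. If $dH_N=0$, then $a=0$, so $\zeta$ is a constant commuting with $\rho(\Gamma)$. By (a) this constant is zero, and so $N=0$. Thus the $3V$ constraints are regular and first class, and their orbits are the connected components of the fibres of Hol.

### 5.2 The Global Gauge

Let $\mathcal B_w\subset\mathcal S$ be the set of balanced slices. Let $\mathcal S^0$ be the union of the constraint orbits which meet $\mathcal B_w$.

**Theorem 2.** *The map $\mathrm{Hol}:\mathcal S\to\mathcal R$ is onto. The set $\mathcal B_w$ is an analytic symplectic submanifold of $\mathcal P$, which Hol maps symplectomorphically onto $\mathcal R$. The set $\mathcal S^0$ is open in $\mathcal S$ and does not depend on $w$. Each orbit in $\mathcal S^0$ meets $\mathcal B_w$ exactly once, transversally, and the reduced phase space of $\mathcal S^0$ is $(\mathcal R,\omega_{CS})$.*

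Indeed, by Theorem 1, $\mathcal B_w$ is the image of an analytic section of the submersion Hol. This gives surjectivity, transversality and the uniqueness of the intersection. The symplectic statements then follow from (5.2). A path of weights gives a path of slices inside one fibre, so $\mathcal S^0$ does not depend on $w$. It is open because a compact path in one fibre can be deformed into the nearby fibres. ∎

For $V=1$, the left-hand side of (4.2) is $Lx+\langle x,Lx\rangle x$. At the balanced slice its derivative with respect to $x$ is $L-\lambda$, restricted to $x^\perp$. The Faddeev-Popov determinant is therefore $\chi'(\lambda)$, up to a constant sign, and it never vanishes.

## 6. Time and the Hamilton-Jacobi Transformation

We take $V=1$ and fix one corner of the polygon and one edge leaving it. For each $\rho$, let $(x,t,s,n)$ be the corresponding frame of the balanced slice. The vertex $X$ of any other slice with this holonomy can be written as

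$$X=\sqrt{1+q_1^2+q_2^2}\ (x\cos T+n\sin T)+q_1t+q_2s . \tag{6.1}$$

Since $X\in\Omega$ and $x\in C$, we have $\langle X,x\rangle<0$. So there is a unique such $T$ in $(-\pi/2,\pi/2)$. It is the static time coordinate of anti-de Sitter space, and it increases strictly under every future causal displacement of the vertex. Hence $T$ is an internal time defined on the entire constraint surface. The map

$$(\ell,\theta)\ \longmapsto\ ([\rho],\,T,\,q_1,\,q_2) \tag{6.2}$$

is an analytic diffeomorphism of $\mathcal S$ onto an open subset of $\mathcal R\times\mathbb R^3$, which contains $\mathcal R\times\{0\}$.

This is the Hamilton-Jacobi transformation. By (5.2) and (5.3), in the new variables the two-form is $\omega_{CS}$, and the Hamiltonians $H_N$ change only $(T,q_1,q_2)$. The choice $N=\partial X/\partial T$ generates translations of $T$.

In the gauge $q_1=q_2=0$, the vertex falls freely and $T$ is its proper time. The solution of Hamilton's equations is

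$$\cosh\ell_\gamma(T)=-\langle x,\rho(\gamma)x\rangle\cos^2T-\langle x,(\rho(\gamma)+\rho(\gamma)^{-1})n\rangle\sin T\cos T-\langle n,\rho(\gamma)n\rangle\sin^2T . \tag{6.3}$$

The angles $\theta_e(T)$ are given by (4.12), with $x$ replaced by $X$.

The range of validity is also explicit. Each $\Delta(T)$ in (4.11) is a trigonometric polynomial, positive at $T=0$. Let $T_-<0<T_+$ be the nearest zeros of any of them. For $T_-<T<T_+$ no $c_i$ can reach $1$, since $c_1=1$ gives $\Delta=-(c_2-c_3)^2$. The faces therefore stay nondegenerate and spacelike, and by continuity their orientations and the winding number do not change. So $(T_-,T_+)$ is exactly the maximal interval around $T=0$ on which the polygon is a slice.

Consider, on this domain of $([\rho],T)$, the one-form $\sum_e\theta_e(T)\,d\ell_e(T)-\sum_e\theta_e(0)\,d\ell_e(0)$. It is closed by (5.2), and it vanishes on restriction to $T=0$. Integrating along $T$ gives the generating function:

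$$\sum_e\theta_e(T)\,d\ell_e(T)=\sum_e\theta_e(0)\,d\ell_e(0)+dF,\qquad F=\int_0^T\sum_e\theta_e\,\frac{\partial\ell_e}{\partial T'}\,dT' . \tag{6.4}$$

The initial data in (6.4) are the explicit functions (4.10) and (4.12) of the holonomy.

## 7. Examples

### 7.1 Fuchsian Universes

Suppose that $\rho$ fixes a timelike unit vector $n$. Then $C\subset n^\perp$, the balanced slice is the totally geodesic surface, and $\theta_e(0)=0$. In this case Theorem 1 reduces to a spring embedding of a hyperbolic surface, as in [15].

For $V=1$, put $a_i=\sinh^2(\ell_i(0)/2)$ on a face. Equation (6.3) becomes $\sinh^2(\ell_i(T)/2)=a_i\cos^2T$, and

$$\Delta(T)=4\cos^4T\,\big(Q+4a_1a_2a_3\cos^2T\big),\qquad Q=2\sum_{i<j}a_ia_j-\sum_ia_i^2 . \tag{7.1}$$

A face with $Q\ge0$ stays spacelike from the big bang to the big crunch. A face with $Q<0$ degenerates at $\cos^2T=-Q/(4a_1a_2a_3)$. Near the singularities the cosmological constant is negligible, which suggests that a fixed polygon should fail in flat gravity. We prove this next.

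### 7.2 Flat Universes

**Theorem 3.** *Let $\Lambda=0$. For any finite set of triangulations of $\Sigma$, there is a marked spacetime in which none of them can be drawn on a Cauchy surface with straight spacelike edges.*

Fix an essential simple closed curve $\gamma$. In each of the triangulations, $\gamma$ is homotopic to a closed path of at most $k$ edges, for some common $k$. Take a hyperbolic metric $m$ on $\Sigma$, of diameter $D$. Dehn twists along a curve crossing $\gamma$ make the length of $\gamma$ arbitrarily large without changing $D$. So we may assume that

$$\mathrm{length}_m(\gamma)>2k\,\mathrm{arccosh}(e^D). \tag{7.2}$$

Consider the spacetime $-dr^2+r^2m$, $r>0$. A Cauchy surface is achronal, so it is a graph on which $\log r$ is 1-Lipschitz for $m$. On it, $\max r/\min r\le e^D$.

A straight spacelike segment projects to a geodesic of $m$, of some length $l$. Along it $r=r_0/\cosh(\sigma-\sigma_0)$, where $\sigma$ is arc length. On the segment, therefore, $\max r/\min r\ge\cosh(l/2)$.

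It follows that every edge has $l\le2\,\mathrm{arccosh}(e^D)$. The path of at most $k$ edges then contradicts (7.2). ∎

This does not affect the algebraic formulas of [2]. It shows that, when the polygon is required to lie in a Cauchy surface, infinitely many markings are needed to cover the flat phase space. If the marking is free, one vertex is enough, because the convex hull of an orbit is polyhedral [11].

### 7.3 De Sitter Universes

**Theorem 4.** *Let $\Lambda=1$. For every $V$ there is a spacetime of genus $g$ in which no Cauchy surface has a triangulation with spacelike geodesic edges and at most $V$ vertices, whatever the marking.*

Start from $-dt^2+\sinh^2t\ m$, $t>0$, with $m$ hyperbolic. Cut it along a nonseparating simple closed geodesic $c$ of $m$, and insert the region

$$-dt^2+\sinh^2t\,d\varphi^2+\cosh^2t\,dz^2,\qquad0\le z\le b , \tag{7.3}$$

where $\varphi$ is arc length on $c$. The result is the maximal spacetime associated with grafting along $c$ [5]. Choose $b>2\pi V$.

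The region (7.3) develops into the de Sitter quadric by

$$Y=(\sinh t\cosh\varphi,\ \sinh t\sinh\varphi,\ \cosh t\cos z,\ \cosh t\sin z). \tag{7.4}$$

A spacelike geodesic of the quadric has the form $Y(0)\cos\sigma+Y'(0)\sin\sigma$. Since $Y_0>0$ in (7.4), a geodesic segment contained in the region has length less than $\pi$. It thus lies in the positive cone spanned by its endpoints. Projecting to the plane of the last two coordinates, where the segment avoids the origin, we see that $z$ changes by less than $\pi$ along it.

Regard $z$ as a map to $\mathbb R/b\mathbb Z$, equal to zero outside the inserted region. No edge can cross that region. An excursion which enters and leaves on the same side contributes nothing to $\int dz$. Only the two end portions of an edge contribute, so $|\int dz|\le2\pi$ along each edge.

The graph of a triangulation contains a simple cycle with nonzero intersection number with $c$, because simple cycles generate the homology. This cycle has at most $V$ edges, while along it $|\int dz|\ge b>2\pi V$. This is a contradiction. ∎

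## Conclusion

For $\Lambda<0$, the polygon representation describes every solution, with any triangulation fixed in advance. The balanced slices form a global gauge, symplectomorphic to the whole space of homotopy invariants. For the $4g$-gon, the passage from the invariants to the polygon reduces to one quartic equation, and the time evolution is elementary. Theorems 3 and 4 show that negative cosmological constant is the only case in which a fixed polygon can do this.

Three questions are not settled here. We have not included particles, whose holonomies need not preserve a cone such as $C$. We do not claim that the fibres of Hol are connected, so Theorem 2 identifies the orbit space of $\mathcal S^0$, while on $\mathcal S$ it identifies only the quotient by equality of holonomy. Finally, a given polygon may degenerate at $T_\pm$ before the singularity is reached, and we have not described the changes of triangulation needed to continue past those times.
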